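\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\nFold}{\mathbf{nFoldCat}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\zero}{\overline{0}}
\newcommand{\one}{\overline{1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
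\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\theenumi}{(\roman{enumi})}

\begin{document}

\title[A Short Proof of the Thomason Structure on $\nFold$]{A Short Proof of the Thomason Model Structure on Small $n$-fold Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fiore and Paoli: the model
structure on simplicial sets transfers to small $n$-fold categories along
$\Ex^2$ of the diagonal of the $n$-fold nerve, the resulting adjunction is
a Quillen equivalence, and its unit and counit are weak equivalences. All
three assertions, and also properness, follow from one comparison of
pushouts. To prove that comparison, we identify the $n$-fold
categorification of an arbitrary poset and carry out Thomason's
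retraction one element at a time. The argument is uniform in $n$ and does
not assume the case $n=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $n$-fold category has cubical cells which compose strictly in $n$
independent directions. Fiore and Paoli proved that these objects model
the homotopy theory of spaces \cite[Theorem 9.28]{FP}. More precisely,
the standard model structure on simplicial sets transfers across the
adjunction
\begin{equation}\label{adjunction}
\xymatrix@C=3.5pc{\SSet \ar@{}[r]|{\perp} \ar@/^1pc/[r]^-{\Sd^2} &
\SSet \ar@/^1pc/[l]^-{\Ex^2} \ar@{}[r]|{\perp} \ar@/^1pc/[r]^-{\delta_!} &
\mathbf{SSet^n} \ar@/^1pc/[l]^-{\delta^*} \ar@{}[r]|{\perp} \ar@/^1pc/[r]^-{c^n} &
\nFold, \ar@/^1pc/[l]^-{N^n}}
\end{equation}
which becomes a Quillen equivalence whose unit and counit are weak
equivalences. We reprove this result in full as Theorem \ref{main}. Our
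only inputs are formal properties of internal categories, classical
simplicial homotopy theory, and Kan's transfer theorem.

The case $n=1$ is due to Thomason \cite{Thomason}, with the unit and
counit treated by Fritsch and Latch \cite{FL}. Thomason observed that a
twice subdivided boundary or horn inclusion is the nerve of an inclusion
of posets $\bfA\subseteq\bfB$ in which $\bfA$ is down-closed and is a
deformation retract of its up-closure $\bfW$. By covering $\bfB$ with
$\bfW$ and $\bfB\setminus\bfA$, he showed that the nerve takes pushouts
along such \emph{Dwyer maps} to homotopy pushouts
\cite[Propositions 4.2 and 4.3]{Thomason}. Cisinski gave a more
conceptual version of the proof \cite{Cisinski}. Ara and Maltsiniotis
axiomatized it and applied it to $2$-categories \cite{AM}. For strict
globular $n$-categories they reduced the problem to two conditions on
posets, of which Propositions \ref{posets}\ref{posetsii} and
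\ref{retraction} below are the $n$-fold counterparts. The recent preprint
\cite{OpenAI} completes this program in the globular case by means of
zigzags of relative cylinders. The present paper has the same overall
plan, but uses none of these results.

Other model structures on double categories are studied in \cite{FPP} and
\cite{GM}. For the adjunction \eqref{adjunction} with $n\geq2$, the only
earlier proof we know is the original one. It has three long parts. The
first is a combinatorial study of how the maximal simplices of
$\Sd^2\Delta[m]$ meet, which serves to compute $c^n\delta_!$ on certain
subcomplexes. The second is a multi-stage topological retraction of the
part of $\Sd^2\Delta[m]$ away from a horn. The third obtains the Quillen
equivalence from an $n$-fold Grothendieck construction, Reedy model
structures, and a multisimplicial Eilenberg--Zilber lemma.

None of the three is needed here. The first is replaced by a direct
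computation of $c^n\delta_!N\bfT$ for every poset $\bfT$. The second and
third are both replaced by Theorem \ref{comparison}, which compares a
pushout of $n$-fold categories with the corresponding pushout of
simplicial sets. For horns this gives the model structure, and for
boundaries it gives the unit.

One difficulty is particular to $n\geq2$. The deformation of $\bfW$ onto
$\bfA$ does not in general induce a deformation of $c^n\delta_!N\bfW$;
see Remark \ref{onestep}, which also bears on \cite[Lemma 8.3]{FP}. It
does induce one if the elements of $\bfW$ are moved one at a time. This
device comes from the theory of finite spaces, where Barmak and Minian
use it to pass from homotopic maps of posets to contiguous simplicial
maps \cite[Lemma 4.10 and Proposition 4.11]{BM}. Its application to
$n$-fold categories appears to be new.

The paper is arranged as follows. Section \ref{sec:nfold} lists the
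standard facts we use and shows that two functors preserve colimits.
Section \ref{sec:posets} computes the $n$-fold categorification of a
poset. Section \ref{sec:retraction} constructs the deformation, and
Section \ref{sec:pushouts} proves the comparison of pushouts. The model
structure is deduced in Section \ref{sec:transfer}, and the Quillen
equivalence in Section \ref{sec:unit}.

\section{$n$-Fold Categories and Simplicial Sets}\label{sec:nfold}

In this section we fix notation, state the results taken from the
literature, and prove one lemma about the $n$-fold interval. Throughout,
$n\geq1$.

A \emph{$0$-fold category} is a set, and an \emph{$n$-fold category} is a
category internal to $(n-1)$-fold categories. Taking the nerve $n$ times
gives a functor $N^n$ from $\nFold$ to the category $\mathbf{SSet^n}$ of
presheaves on $\Delta^{\times n}$. By the usual characterization of
nerves of internal categories, applied $n$ times, $N^n$ identifies
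$\nFold$ with the full subcategory of multisimplicial sets satisfying the
strict Segal condition in each variable. In particular the $n$ directions
may be permuted. This subcategory is closed under limits and filtered
colimits, and every such subcategory of a presheaf category is reflective
\cite[Theorem 2.48]{AR}. Thus $\nFold$ is complete and cocomplete, $N^n$
preserves filtered colimits, and $N^n$ has a left adjoint $c^n$ with
$c^nN^n\cong\id$.

The \emph{external product} $X_1\boxtimes\cdots\boxtimes X_n$ of
simplicial sets is $\prod_i(X_i)_{p_i}$ in degree $(p_1,\dots,p_n)$. The
external product of $n$ categories is the $n$-fold category whose nerve
is the external product of their nerves. Restriction to the diagonal,
$\delta^*\colon\mathbf{SSet^n}\to\SSet$, has a left adjoint $\delta_!$
with $\delta_!\Delta[m]=\Delta[m]^{\boxtimes n}$. We write
\[
L=c^n\delta_!,\qquad R=\delta^*N^n,\qquad F=L\Sd^2,\qquad G=\Ex^2R,
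\]
so that $L\dashv R$, and $F\dashv G$ is the adjunction
\eqref{adjunction}. The functor $R$ preserves limits and filtered
colimits. So does $G$, because each $\Sd\Delta[m]$ is finite.

We use the following classical facts about the standard model structure
on $\SSet$, which is proper; see \cite{GJ}, \cite{Hirschhorn},
\cite{Kan}.
\begin{itemize}
\item[(S1)] \emph{Gluing Lemma.} An objectwise weak equivalence between
two diagrams of the form $X\leftarrow Y\hookrightarrow Z$, with the right
leg injective in both, induces a weak equivalence of pushouts.
\item[(S2)] Weak equivalences are closed under filtered colimits, and
hence under transfinite composition.
\item[(S3)] The last vertex map $\gamma\colon\Sd X\to X$ and its adjoint
$X\to\Ex X$ are natural weak equivalences. Hence $\Sd$ and $\Ex$ preserve
and reflect weak equivalences.
\item[(S4)] If $K$ is a simplicial subset of the nerve of a poset, then
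$\Sd K$ is the nerve of the poset $\bfP K$ of non-degenerate simplices of
$K$, compatibly with inclusions.
\end{itemize}

Our interval is $\bbI=[1]^{\boxtimes n}$, with the two distinguished
objects $\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$. Note that
$R\bbI=\Delta[1]^n$. Part \ref{intervalii} of the next lemma is modeled
on the axiom for sieves and cosieves in \cite[Section 2]{AM}.

\begin{lem}\label{interval}
The following functors preserve colimits.
\begin{enumerate}
\item\label{intervali} The functor $-\times\bbI\colon\nFold\to\nFold$.
\item\label{intervalii} The functor $\nFold/\bbI\to\nFold$ which sends
$\chi\colon\bbD\to\bbI$ to the fiber $\chi^{-1}(\one)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{intervali} holds because $\nFold$ is Cartesian closed
\cite{EE}.

For \ref{intervalii}, write $\bbI=\bbI_1\times\cdots\times\bbI_n$, where
$\bbI_i$ is the external product with $[1]$ in place $i$ and $[0]$
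elsewhere. The fiber can be taken one factor at a time, and colimits in a
slice category are computed on underlying objects. So it suffices to show
that the fiber over $1$, as a functor $\nFold/\bbI_i\to\nFold$, has a
right adjoint.

View $n$-fold categories as internal categories $\bbE=(\bbE_0,\bbE_1)$ in
direction $i$. Then $\bbI_i$ is the category $[1]$, with discrete
$(n-1)$-fold categories of objects and arrows. Adjoin an initial object
to $\bbE$:
\[
\bbE^+=(\ast\amalg\bbE_0,\ \ast\amalg\bbE_0\amalg\bbE_1).
\]
The middle summand of arrows consists of one arrow from $\ast$ to each
object of $\bbE$. Map $\bbE^+$ to $\bbI_i$ by sending $\ast$ to $0$ and
$\bbE$ to $1$. Given $\chi\colon\bbD\to\bbI_i$, every internal functor
$g\colon\chi^{-1}(1)\to\bbE$ extends uniquely to $\bbD\to\bbE^+$ over
$\bbI_i$. Indeed, $\chi$ splits $\bbD_0$ into two summands and $\bbD_1$
into three. Those over $0$ and $\id_0$ must go to $\ast$, and the one
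over $0\to1$ must be mapped by $g_0\circ t$, where $t$ is the target map.
These assignments respect sources, targets, identities, and composition.
Thus $\bbE\mapsto\bbE^+$ is the required right adjoint.
\end{proof}

\section{$n$-Fold Categorification of Posets}\label{sec:posets}

We next compute $LN\bfT$ and its homotopy type for an arbitrary poset
$\bfT$. The formula appears in \cite[Proposition 7.4]{FP} for posets
satisfying certain conditions on their maximal chains. Indexing over all
chains makes those conditions unnecessary. By a \emph{chain} we mean a
finite, nonempty, linearly ordered subset.

\begin{defn}
For a poset $\bfT$, let $\ang{\bfT}$ be the full sub-$n$-fold category of
$\bfT^{\boxtimes n}$ on the tuples $(x_1,\dots,x_n)$ whose entries are
pairwise comparable. Here \emph{full} means that a cell belongs to
$\ang{\bfT}$ as soon as all its corners do. This is functorial in $\bfT$,
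and $\ang{[1]}=\bbI$.
\end{defn}

\begin{prop}\label{posets}
Let $\bfT$ be a poset.
\begin{enumerate}
\item\label{posetsi} There is a natural isomorphism
$LN\bfT\cong\ang{\bfT}$, under which the unit of $L\dashv R$ is the
diagonal $d\colon N\bfT\to R\ang{\bfT}\subseteq(N\bfT)^n$.
\item\label{posetsii} The map $d$ is a weak equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{posetsi} A multisimplex of $(N\bfT)^{\boxtimes n}$ is a tuple of
monotone maps $\sigma_i\colon[p_i]\to\bfT$, and its vertices are the
tuples $(\sigma_1(k_1),\dots,\sigma_n(k_n))$. It therefore lies in
$N^n\ang{\bfT}$ exactly when the union of the images of the $\sigma_i$ is
a chain. In that case this union is the least chain $U$ for which the
multisimplex lies in $(NU)^{\boxtimes n}$. Hence
\begin{equation}\label{chains}
N^n\ang{\bfT}=\colim_U\,(NU)^{\boxtimes n},
\end{equation}
where $U$ runs over the chains of $\bfT$, ordered by inclusion. In the
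same way $N\bfT=\colim_U NU$. Since $NU$ is a standard simplex, the map
$\delta_!NU\to(NU)^{\boxtimes n}$ adjoint to the diagonal is an
isomorphism. Passing to colimits, so is the map
$\delta_!N\bfT\to N^n\ang{\bfT}$ adjoint to $d$. Now apply $c^n$.

\ref{posetsii} By \eqref{chains}, $R\ang{\bfT}=\colim_U N(U^n)$. The
monotone map $\max\colon U^n\to U$ satisfies $\max\circ\, d=\id$ and
$\id\leq d\circ\max$. It thus gives a retraction $N(U^n)\to NU$ and a
simplicial homotopy from the identity to $N(d\circ\max)$. Both commute
with inclusions of chains, so they pass to the colimit.
\end{proof}

\section{Subdivision and Deformation Retraction of $\ang{\bfW}$}
\label{sec:retraction}

In this section we recall Thomason's description of twice subdivided
inclusions, and then lift his retraction to $n$-fold categories. Lemma
\ref{subdivision} is all that we need to know about the combinatorics of
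$\Sd^2\Delta[m]$.

\begin{defn}
Let $\bfA$ be a down-closed subposet of a finite poset $\bfB$, and let
$\bfW$ be the up-closure of $\bfA$ in $\bfB$. We call
$\bfA\subseteq\bfB$ a \emph{Dwyer pair} if there is a monotone map
$r\colon\bfW\to\bfA$ which fixes $\bfA$ pointwise and satisfies
$r(w)\leq w$ for all $w\in\bfW$.
\end{defn}

\begin{lem}[Thomason]\label{subdivision}
For every simplicial subset $K\subseteq\Delta[m]$, the map
$\Sd^2K\to\Sd^2\Delta[m]$ is the nerve of a Dwyer pair.
\end{lem}
\begin{proof}
By (S4) it is the nerve of $\bfA\subseteq\bfB$, where $\bfB$ is the poset
of chains in $\bfP\Delta[m]$ and $\bfA$ is the down-closed subposet of
chains contained in $\bfP K$. Then $\bfW$ consists of the chains which
meet $\bfP K$, and we take $r(w)=w\cap\bfP K$.
\end{proof}

\begin{prop}\label{retraction}
Let $\bfA\subseteq\bfB$ be a Dwyer pair and
$\varphi\colon\ang{\bfA}\to\bbD$ any $n$-fold functor. Then $R$ takes
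\[
\iota\colon\bbD\longrightarrow\bbQ:=\bbD\amalg_{\ang{\bfA}}\ang{\bfW}
\]
to a weak equivalence.
\end{prop}
\begin{proof}
List the elements of $\bfW$ as $w_1,\dots,w_s$ so that $w_i\leq w_j$
implies $i\leq j$. For $0\leq k\leq s$ define $f_k\colon\bfW\to\bfW$ by
\[
f_k(w_i)=\begin{cases} r(w_i) & \text{if } i\leq k,\\
w_i & \text{if } i>k.\end{cases}
\]
This map is monotone. For if $w_i\leq w_j$ and $j\leq k$, then $f_k$
agrees with $r$ on both elements, while if $j>k$, then
$f_k(w_i)\leq w_i\leq w_j=f_k(w_j)$. Since $f_k$ fixes $\bfA$ pointwise,
$\ang{f_k}$ and $\id_\bbD$ induce an $n$-fold functor
$g_k\colon\bbQ\to\bbQ$. We have $g_0=\id$ and $g_s=\iota\rho$, where
$\rho\colon\bbQ\to\bbD$ is the retraction of $\iota$ induced by
$\varphi\circ\ang{r}$ and $\id_\bbD$. So it suffices to show that $Rg_k$
is homotopic to $Rg_{k-1}$ for $1\leq k\leq s$.

As $f_k\leq f_{k-1}$, there is a monotone map
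$h\colon\bfW\times[1]\to\bfW$ with $h(-,0)=f_k$ and $h(-,1)=f_{k-1}$. For
every chain $U\subseteq\bfW$, the set
\[
h(U\times[1])=f_k(U)\cup f_{k-1}(U)
\]
is again a chain. Indeed, $f_k$ and $f_{k-1}$ agree away from $w_k$. So
two elements of this set both lie in the chain $f_k(U)$, or both lie in
the chain $f_{k-1}(U)$, or are $r(w_k)\leq w_k$.

Since $\ang{\bfW}$ is full, it follows that
$h^{\boxtimes n}\colon\bfW^{\boxtimes n}\times\bbI\to\bfW^{\boxtimes n}$
restricts to an $n$-fold functor $\ang{\bfW}\times\bbI\to\ang{\bfW}$. On
$\ang{\bfA}\times\bbI$ this is the projection. By Lemma
\ref{interval}\ref{intervali} it glues with the projection
$\bbD\times\bbI\to\bbD$ to give $H\colon\bbQ\times\bbI\to\bbQ$, with
$H(-,\zero)=g_k$ and $H(-,\one)=g_{k-1}$. The restriction of
$RH\colon R\bbQ\times\Delta[1]^n\to R\bbQ$ along the diagonal
$\Delta[1]\to\Delta[1]^n$ is the required homotopy.
\end{proof}

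\begin{rmk}\label{onestep}
One cannot go from $r$ to the identity in a single step of this kind.
Take $n=2$ and $K=\Lambda^1[2]$ in Lemma \ref{subdivision}, and consider
the elements $x=\{0,01,012\}$ and $y=\{0,012\}$ of $\bfW$. The external
square of the transformation $r\leq\id$ sends the object $((x,y),(0,1))$
of $\ang{\bfW}\times\bbI$ to $(r(x),y)$. This is not an object of
$\ang{\bfW}$, because $r(x)=\{0,01\}$ is not comparable with $y$. The
idea of gluing an external power to a constant homotopy is taken from
\cite[Lemma 8.3]{FP}, but the proof there uses this single step.
Proposition \ref{retraction} supplies the weak equivalence for which that
lemma is invoked.
\end{rmk}

\section{Nerve and Pushouts along Dwyer Pairs}\label{sec:pushouts}

We now prove the comparison from which the remaining results follow. For
$n=1$ it is a case of \cite[Proposition 4.3]{Thomason}. The proof
requires no description of the cells of a pushout other than its objects.

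\begin{thm}\label{comparison}
Let $\bfA\subseteq\bfB$ be a Dwyer pair, let
$\varphi\colon\ang{\bfA}\to\bbD$ be any $n$-fold functor, and put
$\bbP=\bbD\amalg_{\ang{\bfA}}\ang{\bfB}$. Then the map
\[
R\bbD\amalg_{N\bfA}N\bfB\longrightarrow R\bbP
\]
induced by the diagonals $d$ is a weak equivalence.
\end{thm}
\begin{proof}
Put $\bfC=\bfB\setminus\bfA$ and $\bfV=\bfW\cap\bfC$. The subposets
$\bfW$, $\bfC$, and $\bfV$ are up-closed, so a chain lies in one of them
exactly when its least element does. As $\bfB=\bfW\cup\bfC$, we obtain
\begin{equation}\label{coverB}
N\bfB=N\bfW\amalg_{N\bfV}N\bfC.
\end{equation}
We claim that likewise, with $\bbQ$ as in Proposition \ref{retraction},
\begin{equation}\label{coverP}
R\bbP=R\bbQ\amalg_{R\ang{\bfV}}R\ang{\bfC}.
\end{equation}

Let $\bfZ$ be one of $\bfW$, $\bfC$, $\bfV$. Its characteristic function
$\bfB\to[1]$ is monotone, and induces an $n$-fold functor
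$\ang{\bfB}\to\bbI$ whose fiber over $\one$ is $\ang{\bfZ}$. On
$\ang{\bfA}$ this functor is constant, with value $\one$ if $\bfZ=\bfW$
and $\zero$ otherwise. Extend it by the same constant on $\bbD$ to
$\chi_\bfZ\colon\bbP\to\bbI$, and let
$\bbP_\bfZ=\chi_\bfZ^{-1}(\one)\subseteq\bbP$. By Lemma
\ref{interval}\ref{intervalii}, the fiber of the pushout is the pushout
of the fibers. So the canonical maps to $\bbP$ give isomorphisms
\[
\bbQ\cong\bbP_\bfW,\qquad \ang{\bfC}\cong\bbP_\bfC,\qquad
\ang{\bfV}\cong\bbP_\bfV.
\]
To prove \eqref{coverP} it remains to check that
\[
R\bbP_\bfW\cup R\bbP_\bfC=R\bbP\qquad\text{and}\qquad
R\bbP_\bfW\cap R\bbP_\bfC=R\bbP_\bfV.
\]
A simplex of $R\bbI=\Delta[1]^n$ with first vertex $\one$ is constant.
Hence a simplex of $R\bbP$ lies in $R\bbP_\bfZ$ exactly when its first
vertex does, and both equations may be checked on objects. Every object
of $\bbP$ comes from $\bbD$ or from $\ang{\bfB}$, since the pushout
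cocone factors through the full sub-$n$-fold category on such objects. An
object coming from $\bbD$ lies in $\bbP_\bfW$, and in neither $\bbP_\bfC$
nor $\bbP_\bfV$. The image of an object $(x_1,\dots,x_n)$ of $\ang{\bfB}$
lies in $\bbP_\bfZ$ exactly when $\min_ix_i\in\bfZ$. Both equations
follow, and so does \eqref{coverP}.

By \eqref{coverB} and \eqref{coverP}, the map in the statement is
obtained by taking pushouts of the rows of
\[
\xymatrix{R\bbD\amalg_{N\bfA}N\bfW \ar[d] & N\bfV \ar[l] \ar[d]^{d}
\ar@{^{(}->}[r] & N\bfC \ar[d]^{d}\\
R\bbQ & R\ang{\bfV} \ar[l] \ar@{^{(}->}[r] & R\ang{\bfC}.}
\]
The two maps $d$ are weak equivalences by Proposition \ref{posets}. The
inclusion $N\bfA\to N\bfW$ has homotopy inverse $Nr$, so it is an acyclic
cofibration, as is its pushout $R\bbD\to R\bbD\amalg_{N\bfA}N\bfW$. By
Proposition \ref{retraction} and two-out-of-three, the left vertical map
is also a weak equivalence. The Gluing Lemma (S1) completes the proof.
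\end{proof}

\begin{cor}\label{cells}
For every simplicial subset $K\subseteq\Delta[m]$ and every $n$-fold
functor $FK\to\bbD$, the unit of $L\dashv R$ induces a weak equivalence
\[
R\bbD\amalg_{\Sd^2K}\Sd^2\Delta[m]\longrightarrow
R\bigl(\bbD\amalg_{FK}F\Delta[m]\bigr).
\]
\end{cor}
\begin{proof}
By Lemma \ref{subdivision} and Proposition \ref{posets}\ref{posetsi},
this is a case of Theorem \ref{comparison}.
\end{proof}

\section{Transfer of the Model Structure to $\nFold$}\label{sec:transfer}

In this section we apply Corollary \ref{cells} to horns. Let $I$ be the
set of boundary inclusions $\partial\Delta[m]\to\Delta[m]$ and $J$ the
set of horn inclusions $\Lambda^k[m]\to\Delta[m]$.

Kan's transfer theorem \cite[Theorem 11.3.2]{Hirschhorn} reads as
follows. Let $F\dashv G$ be an adjunction from $\SSet$ to a complete and
cocomplete category. Suppose that the domains of $FI$ and $FJ$ are small,
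and that $G$ takes transfinite composites of pushouts of maps in $FJ$ to
weak equivalences. Then $FI$ and $FJ$ generate a model structure whose
weak equivalences and fibrations are created by $G$, and $F\dashv G$ is a
Quillen adjunction.

\begin{thm}\label{model}
The category $\nFold$ has a model structure, with generating cofibrations
$FI$ and generating acyclic cofibrations $FJ$, whose weak equivalences
and fibrations are created by $G$. An $n$-fold functor $f$ is a weak
equivalence exactly when $Rf$ is one.
\end{thm}
\begin{proof}
If $K$ is a finite simplicial set, then $\Hom(FK,-)\cong\Hom(K,G-)$
preserves filtered colimits, so $FK$ is small. Let $\bbD\to\bbP$ be a
pushout of $F\Lambda^k[m]\to F\Delta[m]$. Its image under $R$ factors as
\[
R\bbD\longrightarrow R\bbD\amalg_{\Sd^2\Lambda^k[m]}\Sd^2\Delta[m]
\longrightarrow R\bbP.
\]
The first map is a pushout of $\Sd^2\Lambda^k[m]\to\Sd^2\Delta[m]$, which
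is an acyclic cofibration by (S3) and (S4). The second is a weak
equivalence by Corollary \ref{cells}. By (S3), a map $Rf$ is a weak
equivalence exactly when $Gf$ is one, so $G\bbD\to G\bbP$ is a weak
equivalence. Since $G$ preserves filtered colimits, (S2) extends this to
transfinite composites, and Kan's theorem applies.
\end{proof}

\section{The Unit, the Counit, and the Quillen Equivalence}\label{sec:unit}

Finally we apply Corollary \ref{cells} to boundaries. The induction over
cells is a standard argument; compare \cite[Section 9]{Fjellbo}, where it
is used for non-singular simplicial sets.

\begin{prop}\label{unit}
The unit $\eta$ and the counit $\varepsilon$ of $F\dashv G$ are weak
equivalences at every object.
\end{prop}
\begin{proof}
Let $u_X\colon\Sd^2X\to RFX$ be the unit of $L\dashv R$ at $\Sd^2X$. We
first show that $u_X$ is a weak equivalence. For $X=\emptyset$ both sides
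are empty. Suppose that $u_X$ is a weak equivalence and that
$X'=X\amalg_{\partial\Delta[m]}\Delta[m]$. Since $\Sd^2$ and $F$ preserve
pushouts, $u_{X'}$ is the composite
\[
\Sd^2X\amalg_{\Sd^2\partial\Delta[m]}\Sd^2\Delta[m]\longrightarrow
RFX\amalg_{\Sd^2\partial\Delta[m]}\Sd^2\Delta[m]\longrightarrow RFX'.
\]
The first map is a weak equivalence by (S1), and the second by Corollary
\ref{cells}. Every simplicial set is built from $\emptyset$ by a
transfinite sequence of such attachments. Both $\Sd^2$ and $RF$ preserve
filtered colimits, so (S2) handles the limit stages. Thus $u_X$ is a weak
equivalence for all $X$.

The unit $X\to\Ex\Sd X$ is a weak equivalence by (S3), because its
composite with $\Ex\gamma$ is the adjoint of $\gamma$. Since $\Ex$
preserves weak equivalences, so is each of the three maps in
\[
\eta_X\colon X\longrightarrow\Ex\Sd X\longrightarrow\Ex^2\Sd^2X
\xrightarrow{\ \Ex^2u_X\ }GFX.
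\]
The triangle identity $G\varepsilon_\bbD\circ\eta_{G\bbD}=\id$ now shows
that $G\varepsilon_\bbD$, and hence $\varepsilon_\bbD$, is a weak
equivalence.
\end{proof}

Together these results give the theorem of Fiore and Paoli.

\begin{thm}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item\label{maini} The category $\nFold$ has a cofibrantly generated
model structure whose weak equivalences and fibrations are created by
$\Ex^2\delta^*N^n$. Its weak equivalences are also created by
$\delta^*N^n$.
\item\label{mainii} The adjunction
$c^n\delta_!\Sd^2\dashv\Ex^2\delta^*N^n$ of \eqref{adjunction} is a
Quillen equivalence.
\item\label{mainiii} Every component of its unit and of its counit is a
weak equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
Parts \ref{maini} and \ref{mainiii} are Theorem \ref{model} and
Proposition \ref{unit}. The adjunction is a Quillen adjunction by
construction. The adjoint of $f\colon FX\to\bbD$ is $Gf\circ\eta_X$,
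which by \ref{maini} and \ref{mainiii} is a weak equivalence exactly when
$f$ is one. This proves \ref{mainii}.
\end{proof}

The same comparison gives a property which is not stated in \cite{FP}.

\begin{cor}
The model structure of Theorem \ref{main} is proper.
\end{cor}
\begin{proof}
Right properness is inherited from $\SSet$, because $G$ preserves
pullbacks and creates fibrations and weak equivalences. Let
$f\colon\bbD\to\bbD'$ be a weak equivalence. If $\bbD\to\bbP$ is a
pushout of a map in $FI$, then $\bbP\to\bbD'\amalg_\bbD\bbP$ is a weak
equivalence, by (S1) and by Corollary \ref{cells} for $\bbD$ and $\bbD'$.
By (S2) and induction, the same holds when $\bbD\to\bbP$ is a transfinite
composite of such pushouts. Every cofibration with domain $\bbD$ is a
retract under $\bbD$ of such a composite, so the structure is left
proper.
\end{proof}

\end{document}
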